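\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Macdonald and Wamsley groups]{Structure of the Macdonald groups in two parameters and order of the Wamsley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We find the order of every Wamsley group $\langle A,B,S\,|\,A^S=A^\alpha,\ B^{S^{\pm1}}=B^\beta,\ S^\delta=[A,B]\rangle$, where $\delta\neq0$ and $\alpha^{|\delta|}\neq1\neq\beta^{|\delta|}$. For the Macdonald groups $G(\alpha,\beta)$, which belong to this family, we also find the upper and lower central series and the exponent, for all $\alpha,\beta\neq1$.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald \cite{M} proved in 1962 that
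$$
G(\alpha,\beta)=\langle A,B\,|\,A^{[A,B]}=A^\alpha,\ B^{[B,A]}=B^\beta\rangle,\quad \alpha,\beta\in\Z\setminus\{1\},
$$
is finite. Eight years later Wamsley \cite{W} proved the finiteness of
$$
W_\pm(\alpha,\beta,\delta)=\langle A,B,S\,|\,A^S=A^\alpha,\ B^{S^{\pm1}}=B^\beta,\ S^\delta=[A,B]\rangle
$$
for all integers $\alpha,\beta,\delta$ such that $\delta\neq0$ and $\alpha^{|\delta|}\neq1\neq\beta^{|\delta|}$. These conditions are in force throughout. Note that $G(\alpha,\beta)=W_-(\alpha,\beta,1)$.

Montoya Ocampo and Szechtman \cite{MS} obtained the order, both central series, the nilpotency class and the exponent of $G(\alpha,\alpha)$. Their work has been extended in two directions. Szechtman \cite{Sz} completed Macdonald's proof that $G(\alpha,\beta)$ is nilpotent, and found the order and class of each Sylow subgroup and the orders of its generators. Previtali and Szechtman \cite{PS} studied $W_-(\alpha,\beta,\delta)$ for $\delta>0$. When $\alpha=\beta$ they found its order, its derived length and the class of its Sylow subgroups.

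We go further in both directions. First, we find the order of $W_\pm(\alpha,\beta,\delta)$ for both signs and all parameters, including negative $\delta$ (Theorems \ref{order} and \ref{final}). Secondly, we find the upper and lower central series and the exponent of $G(\alpha,\beta)$ for all $\alpha$ and $\beta$ (Theorems \ref{upper}, \ref{lower} and \ref{exp}). Thus each invariant in the main theorem of \cite{MS} is now known in two parameters. The order and class of $G(\alpha,\beta)$ come out along the way, and these are due to \cite{Sz}. For $|\delta|>1$ we do not give closed formulas for the upper central series of $\langle A,B\rangle$.

In \cite{MS,Sz} the order is bounded below by building a model through successive cyclic extensions, and the analysis in \cite{Sz} has 19 cases. Here a single construction serves all primes and all parameters. It shows that the relations $A^xC^kB^{-y}=1$ in a Sylow subgroup of $\langle A,B\rangle$, where $C=[A,B]$, form the smallest lattice in $\Z_p^3$ that contains certain explicit vectors and satisfies certain closure conditions. The vectors express the invariance of $C$ under conjugation by powers of $S$. This source of relations was exploited in \cite{M,MS,PS}. The construction is a two-sided form of van der Waerden's device \cite{vdW} of letting generators act on normal forms.

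Section \ref{s2} contains the $p$-adic estimates. The lattice is introduced in Section \ref{s3} and computed in Section \ref{s4}. Sections \ref{s5} and \ref{s6} treat the central series and the exponent, and Section \ref{s7} assembles the results. The construction is given in an appendix, which is independent of the results that use it.

We write $[g,h]=g^{-1}h^{-1}gh$ and $g^h=h^{-1}gh$. The order of $g$ is $o(g)$, and $Z_i$ and $\gamma_i$ are the terms of the upper and lower central series. Elements of finite $p$-groups are raised to $p$-adic exponents. For $p$-adic numbers, $(x)=x\Z_p$, and $x\sim y$ means $(x)=(y)$. Divisibility, $\gcd$ and $\lcm$ are understood $p$-adically. In particular, factors of $2$ in valuations can be ignored when $p$ is odd.

\section{Valuation calculations}\label{s2}

Fix a prime $p$. For $a=1+u$, with $0\neq u\in(p)$, and $x\in\Z_p$, put
$$
[x]_a=\frac{a^x-1}{u},\qquad \varphi_a(x)=[x]_a-x=\sum_{i\geq2}u^{i-1}\binom xi .
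$$
Then $[x+y]_a=[x]_a+a^x[y]_a$ and $\varphi_a(x)\in(u)$. The next lemma will often be used without comment.

\begin{lemma}\label{val}
(a) We have $\varphi_a(x)=xc_a(x)$, where $c_a(x)\in(u/2)$ and $c_a(x)-c_a(y)\in(u(x-y)/2)$. Hence $a^x-1\in(ux)$. If $p$ is odd or $4\mid u$, then $a^x-1\sim ux$ and $c_a(0)\equiv-u/2\bmod u^2/3$.

(b) If $x\in(2)$, then $\varphi_a(x)\equiv ux/2\bmod ux$.

(c) We have $\varphi_a(x)\equiv u\binom x2+u^2\binom x3\bmod u^2(x-1)/2$. Hence $\varphi_a(x)\in(u(x-1)/2)$.

(d) If $p=3$ and $u=3+9h$, then $\varphi_a(1+3t)\equiv27t(h+1-t)\bmod81$.
\end{lemma}

\begin{proof} For (a), take $c_a(x)=\sum_{i\geq2}u^{i-1}(x-1)\cdots(x-i+1)/i!$ and note that $u^{i-1}/i!\in(u/2)$. If $p$ is odd or $4\mid u$, then $u/2\in(p)$ and $u^{i-1}/i\in(u^2/3)$ for $i\geq3$.

For (b), use $\binom xi=\frac xi\binom{x-1}{i-1}$ and $u^{i-2}/i\in\Z_p$ for $i\geq3$. For (c), use $\binom xi=\frac{x(x-1)}{i(i-1)}\binom{x-2}{i-2}$ and $2u^{i-3}/(i(i-1))\in\Z_p$ for $i\geq4$.

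In (d) only the terms with $i\leq4$ matter. Their sum is
$$
\frac{3tu(1+3t)}2\left(1+\frac{u(3t-1)}3+\frac{u^2(3t-1)(3t-2)}{12}\right),
$$
and the second factor is congruent to $3(t-h+2)$ modulo $9$.
\end{proof}

\section{The relations of $P$}\label{s3}

Let $W=W_\pm(\alpha,\beta,\delta)$, $N=\langle A,B\rangle$ and $C=[A,B]$. Then $N$ is normal in the finite group $W$, with cyclic quotient of order $|\delta|$. As $C$ normalizes $\langle A\rangle$ and $\langle B\rangle$, the group $N$ is an image of some $G(\alpha',\beta')$ with $\alpha',\beta'\neq1$. Every such Macdonald group is nilpotent \cite[Section 3]{Sz}, so $N$ is nilpotent. Let $P$ be its Sylow $p$-subgroup. We factor out the other Sylow subgroups of $N$ and keep the letters $A,B,C,S$.

\begin{prop}\label{cyclic} Unless $p$ divides both $\alpha^{|\delta|}-1$ and $\beta^{|\delta|}-1$, the group $P$ is cyclic and $|P|\sim(\alpha^{|\delta|}-1)(\beta^{|\delta|}-1)$.
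\end{prop}

\begin{proof} Say $p\nmid\alpha^{|\delta|}-1$. Then $A\in[P,P]$, so $P=\langle B\rangle$, $C=1$ and $B^{\beta^{|\delta|}-1}=1$. Conversely, killing $A$ maps $W$ onto $\Z/(\beta^{|\delta|}-1)\rtimes\Z/\delta$. The other case is alike.
\end{proof}

From now on $p$ divides both numbers. We set $D=B^{-1}$ and
$$
r=\alpha^{-1},\quad q=\beta^{\pm1},\quad a=r^\delta,\quad b=q^\delta,
$$
$$
u=a-1,\quad v=b-1,\quad \sigma=r-1,\quad\tau=q-1,\quad K=r-q,
$$
where the sign in $q$ is that of $W_\pm$. Thus $u\in(\sigma)\cap(p)$ and $v\in(\tau)\cap(p)$. The defining relations become
\begin{equation}\label{rel}
SA=A^rS,\quad DS=SD^q,\quad DA=ACD,\quad C=S^\delta,
\end{equation}
and $\langle P,S\rangle$ is the largest finite group with these relations in which $\langle A,D\rangle$ is a $p$-group. Reversing all products while interchanging $A$ with $D$ and $r$ with $q$ preserves (\ref{rel}). So every statement has a \emph{mirror image}. Interchanging $r$ and $q$ if necessary, \emph{we assume that $\sigma\mid\tau$}, and we set $\kappa=K/\sigma\in\Z_p$.

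From (\ref{rel}) we get $CA=A^aC$, $DC=CD^b$, and
\begin{equation}\label{move}
DA^x=A^{[x]_a}C^xD,\qquad D^yA=AC^yD^{[y]_b}.
\end{equation}
So each $g\in P$ has the form $A^xC^kD^y$, and we call $(x,k,y)\in\Z_p^3$ a \emph{triple} of $g$. Moreover,
\begin{equation}\label{mult}
gA=A^{x+a^k}C^{k+y}D^{[y]_b},\qquad Dg=A^{[x]_a}C^{k+x}D^{y+b^k}.
\end{equation}
Comparing with $Ag$ and $gD$, we see that $[g,A]$ and $[g,D]$ are, up to conjugation and inversion, the elements with respective triples
\begin{equation}\label{comm}
(a^k-1,\ y,\ b^{-k}\varphi_b(y)),\qquad(a^{-k}\varphi_a(x),\ x,\ b^k-1).
\end{equation}

Let $\Lambda$ be the set of all triples of the identity.

\begin{lemma}\label{central} If $(x,k,y)\in\Lambda$, then $A^{\sigma x}=D^{\tau y/q}$. Every element of $\langle A\rangle\cap\langle D\rangle$ is central in $P$ and has order dividing $\gcd(u,v,rq-1)$.
\end{lemma}

\begin{proof} Conjugation by $S^{-1}$ gives $C^k=A^{-x}D^{-y}=A^{-rx}D^{-y/q}$, whence the first claim. If $z\in\langle A\rangle\cap\langle D\rangle$, then $z$ commutes with $A$, $D$ and hence $C$. So $z^u=z^v=1$. Also $z^r=SzS^{-1}=z^{1/q}$.
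\end{proof}

For $\lambda=(x,k,y)$ define
$$
T_S\lambda=(\sigma x,0,-\tau y/q),\quad T_A\lambda=(a^k-1,y,\varphi_b(y)),\quad T_D\lambda=(\varphi_a(x),x,b^k-1).
$$
For $i\geq0$, with $R=r^i$ and $Q=q^i$, define
$$
w_i=\big(\varphi_a(R),\ R-Q,\ -b^{-Q}\varphi_b(Q)/Q\big).
$$
A subgroup $L$ of finite index in $\Z_p^3$ is a $\Z_p$-submodule. We call it \emph{admissible} if:
\begin{itemize}
\item[(L1)] $L$ is stable under $T_S$, $T_A$ and $T_D$;
\item[(L2)] $(0,0,(b^k-1)y')\in L$ whenever $(x,k,y),(x',k',y')\in L$;
\item[(L3)] $w_i\in L$ for all $i\geq0$.
\end{itemize}

\begin{theorem}\label{lattice} The set $\Lambda$ is the smallest admissible subgroup of $\Z_p^3$, and $|P|=[\Z_p^3:\Lambda]$.
\end{theorem}

\begin{proof} By Theorem \ref{model}, $\Lambda$ lies in every admissible subgroup. One of these is $(u)\times(\sigma)\times(v)$.

Let $\lambda=(x,k,y)$ and $\lambda'=(x',k',y')$ be in $\Lambda$. Then $k\in(\sigma)$, so $a^k-1\in(u\sigma)$, and Lemma \ref{central} gives $A^{(a^k-1)x'}=1$. Conjugating the relation $\lambda'$ by $C^{-k}$ now gives $D^{(b^k-1)y'}=1$, which is (L2). Therefore
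$$
1=A^x(A^{x'}C^{k'}D^{y'})C^kD^y=A^{x+x'}C^{k+k'}D^{y+y'}.
$$
So $\Lambda$ is closed under addition. It contains $p^n\Z_p^3$ for large $n$, so it is a subgroup of finite index.

By Lemma \ref{central}, $T_S\lambda\in\Lambda$. Taking $g=1$ in (\ref{mult}) shows that $\lambda+T_A\lambda$ and $\lambda+T_D\lambda$ are in $\Lambda$. This proves (L1). Computing $DS^iA$ in two ways yields
$$
A^{[R]_a}C^RS^iD^Q=A^RS^iC^QD^{[Q]_b},
$$
which rearranges to $w_i\in\Lambda$. Thus $\Lambda$ is admissible. Finally, Theorem \ref{model} gives an image of $P$ of order $[\Z_p^3:\Lambda]$ in which the identity has the same triples as in $P$. This image is isomorphic to $P$.
\end{proof}

\section{Order of $P$}\label{s4}

We single out three exceptional situations:
\begin{itemize}
\item Case 3a: $p=2$, $\delta$ is odd, and $\sigma\sim\tau\sim2$.
\item Case 3b: $p=2$, $\delta$ is odd, $\sigma\sim2$ and $\tau\sim4$.
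\item Case 3c: $p=3$, $3\mid\sigma$, $3\mid\kappa$ and $u\equiv3\bmod9$.
\end{itemize}
If none of these occurs, we are in Case 1 when $p\nmid\kappa$ and in Case 2 when $p\mid\kappa$.

In Case 2 we have $\sigma\sim\tau$, and $u,v\in(4)$ if $p=2$. In this case we put
$$
X=u\binom r2+u^2\binom r3,\quad Y=\frac1q\left(v\binom q2+v^2\binom q3\right),\quad\nu=\gcd(u,v,2K,\sigma(rq-1)).
$$
Since Case 3c is excluded, $X\sim u\sigma/2$ and $Y\sim v\sigma/2$. We write $(x,k,y)^*=(Xx,k,Yy)$.

\begin{theorem}\label{order} (a) In Case 1, $\Lambda$ is spanned by $(u\sigma/2,\sigma,0)$, $(u\sigma,0,0)$ and $(0,0,v\sigma)$, and $|P|\sim uv\sigma^3$.

(b) In Case 2, $\Lambda$ is spanned by $(\nu,0,0)^*$, $(0,0,\nu)^*$ and
$$
w=(1,K,-1)^*,\qquad w_S=(\sigma,0,\tau/q)^*,
$$
$$
w_A=(uK/X,-Y,v/2)^*,\qquad w_D=(u/2,X,vK/Y)^*.
$$
Moreover $|P|\sim XY\Delta$, where $\Delta$ is the greatest common divisor of the $2\times2$ minors of
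\begin{equation}\label{matrix}
\begin{pmatrix} rq-1& uK/X+v/2& vK/Y+u/2&\nu&0\\ \tau K& vK/2-Y& X+vK^2/Y&0&\nu K\end{pmatrix}.
\end{equation}

(c) In Case 3a, $\Lambda$ is spanned by $(2,0,2)$, $(0,2,2)$, $(4,0,0)$, and $|P|=2^4$. In Case 3b, $\Lambda$ is spanned by $(2,2,8)$, $(4,0,0)$, $(0,0,16)$, and $|P|=2^7$. In Case 3c with $K\sim9$, $\Lambda=(27)\times(9)\times(27)$ and $|P|=3^8$. In Case 3c with $27\mid K$, $\Lambda$ is spanned by $(27,0,-27)$, $(0,27,0)$, $(81,0,0)$, and $|P|=3^{10}$.
\end{theorem}

\begin{proof} Let $L$ be the stated span. By Theorem \ref{lattice}, it suffices to show that $L$ is admissible and contained in $\Lambda$. Write $w_1=(X_1,K,-Y_1)$. Then $X_1\in(u\sigma/2)$ and $Y_1\in(v\tau/2)$, with equality of valuations if $p=2$. We will use the following members of $\Lambda$, the first two only when $K$ divides $X_1$ and $Y_1$:
\begin{align*}
\lambda_1&=T_Aw_1+(Y_1/K)w_1=(a^K-1+X_1Y_1/K,\ 0,\ \varphi_b(-Y_1)-Y_1^2/K),\\
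\lambda_2&=T_Dw_1-(X_1/K)w_1=(\varphi_a(X_1)-X_1^2/K,\ 0,\ b^K-1+X_1Y_1/K),\\
\lambda_3&=T_Sw_1=(\sigma X_1,\ 0,\ \tau Y_1/q).
\end{align*}

\medskip\noindent{\sc Case 1.} Here $K\sim\sigma$. If $p=2$, then $\tau\in(2\sigma)$ and $4\mid v$. The set $L$ is defined by
$$
k\in(\sigma),\quad y\in(v\sigma),\quad x\equiv uk/2\bmod u\sigma.
$$
For $\lambda\in L$, both $T_S\lambda$ and $T_A\lambda$ lie in $(u\sigma)\times(2\sigma)\times(v\sigma)\subseteq L$, and $T_D\lambda\in L$ by Lemma \ref{val}(b). Condition (L2) is clear. By Lemma \ref{val}(c), $\varphi_b(Q)\in(v\sigma)$ and $\varphi_a(R)\equiv u(R-1)/2\equiv u(R-Q)/2\bmod u\sigma$. So (L3) holds.

Thus $\Lambda\subseteq L$, and the $\lambda_j$ lie in $L_0=(u\sigma)\times0\times(v\sigma)$. As Case 3b is excluded, $X_1Y_1/K\in(uv\tau/4)\subseteq(pu\sigma)\cap(pv\sigma)$. Hence the last entry of $\lambda_2$ is $\sim v\sigma$. If $p$ is odd or $4\mid u$, then $\lambda_1$ has first entry $\sim u\sigma$ and last entry in $(pv\sigma)$. If $p=2$ and $u\sim2$, the same is true of $\lambda_3$. So the $\lambda_j$ span $L_0$, and together with $w_1$ they span $L$.

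\medskip\noindent{\sc Case 2.} Let $I$ be spanned by $(\nu,0,0)^*$ and $(0,0,\nu)^*$. Note that $X,Y,K,\nu\in(\sigma)$ and $uK/X\sim vK/Y\sim2\kappa$. By Lemma \ref{val}(c),
$$
\varphi_a(R)-r^{i-1}[i]_rX\equiv u^2R(R-1)(R-r)/6\equiv0\bmod uX,
$$
where $[i]_r=1+r+\cdots+r^{i-1}$. (If $p=3$, then $(R-1)(R-r)\in(3\sigma)$.) The same holds for $\varphi_b(Q)$. Hence
\begin{equation}\label{wi}
w_i\equiv(r^{i-1}[i]_r,\ r^i-q^i,\ -[i]_q)^*\bmod I.
\end{equation}
On $(X)\times(\sigma)\times(Y)$, which contains $L$, parts (a) and (b) of Lemma \ref{val} show that $T_A$ and $T_D$ agree modulo $I$ with the linear maps
\begin{equation}\label{lin}
(x,k,y)^*\mapsto(uk/X,Yy,vy/2)^*,\qquad(x,k,y)^*\mapsto(ux/2,Xx,vk/Y)^*.
\end{equation}
In particular, $w_1$, $T_Sw$, $T_Aw$, $T_Dw$ are congruent modulo $I$ to $w$, $w_S$, $w_A$, $w_D$. So $L\subseteq\Lambda$ will follow from $I\subseteq\Lambda$. By mirror symmetry, it suffices to prove that $A^{\nu X}=1$.

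We have $X_1\sim X$ and $Y_1\sim Y$. Lemma \ref{central} gives $A^{\sigma(rq-1)X}=A^{u\sigma X}=D^{v\tau Y}=1$. Put $c=c_b(-Y_1)$ and $y=\tau Y_1/q$. Then $\Lambda$ contains
\begin{align*}
T_AT_Aw_1-cT_Aw_1&=\big(a^{-Y_1}-1-c(a^K-1),\ 0,\ cY_1(c-c_b(-cY_1))\big),\\
T_A\lambda_3+(\tau/q)T_Aw_1&=\big(\tau(a^K-1)/q,\ 0,\ y(c_b(y)-c)\big).
\end{align*}
By Lemma \ref{val}(a), both last entries are in $(v\tau Y)$. Since $c(a^K-1)\in(\kappa uY)$, the first entries are $\sim uY\sim vX$ and $\sim2KX$, respectively. Thus $A^{vX}=A^{2KX}=1$, and by symmetry $D^{2KY}=1$.

It remains to see that $A^{uX}=1$. If $\sigma\in(2p)$, then $u\sim\delta\sigma\sim v$ and we are done. If $\sigma$ is a unit, use $A^{u\sigma X}=1$. Otherwise $p=2$ and $\sigma\sim2$. Then $T_ST_Dw_1$ has middle entry $0$, first entry $\sim uX$, and last entry $\sim2KY$. So $A^{uX}=1$ here too.

We turn to admissibility. Condition (L2) holds because $(0,0,vY)\in I$. Reducing $\nu w$, $\sigma w_A$, $(v/2)w_A$, $\sigma w_D$, $(u/2)w_D$ modulo $I$ shows that
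$$
(0,k,0)\in L\quad\text{for }k\in\{\nu K,\ \sigma Y,\ vY/2,\ \sigma X,\ uX/2\}.
$$
For (L1) it is enough to apply $T_S$ and the maps (\ref{lin}) to the generators of $L$. We have dealt with $w$. Modulo $I$, the remaining images are as follows.
\begin{itemize}
\item Under $T_A$, the vectors $w_A$, $w_D$, $w_S$, $(0,0,\nu)^*$ go to $(0,k,0)$ with $k=vY/2$, $vK$, $\tau Y/q$, $\nu Y$, and $(\nu,0,0)^*$ goes to $0$.
\item Under $T_D$, the vectors $w_D$, $w_A$, $w_S$, $(\nu,0,0)^*$ go to $(0,k,0)$ with $k=uX/2$, $uK$, $\sigma X$, $\nu X$, and $(0,0,\nu)^*$ goes to $0$.
\item The map $T_S$ sends $w_A$, $w_D$ and $I$ into $I$, and $T_Sw_S=\sigma w_S-(0,0,\tau(rq-1)/q^2)^*$.
\end{itemize}
All of these lie in $L$.

The kernel of the map $\pi:(x,k,y)^*\mapsto(x+y,k+Ky)$ is spanned by $w$. The image $M=\pi(L)$ is the column span of (\ref{matrix}). This gives the index of $L$, and reduces (L3) to $\pi(w_i)\in M$ for $i\geq1$. Let
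$$
h=\sum_{j<i}[j]_rq^{i-1-j},\qquad F(r,q)=r^{i-1}[i]_r-[i]_q-h(rq-1),
$$
regarded as integer polynomials in $r,q$. Since $r^i-q^i-K[i]_q=K\sigma h$, it follows from (\ref{wi}) that
$$
\pi(w_i)\equiv\frac{\sigma h}\tau(rq-1,\tau K)+\Big(F(r,q)-\frac{Kh(rq-1)}\tau,\ 0\Big)\bmod\pi(I).
$$
Here $(rq-1)/\tau=q+1+qK/\tau\in(2)$, so we only need $F(r,q)\in(\nu)$. As $\partial_rF(1,1)=i(i-1)$ is even, $F(r,q)\equiv F(q,q)\bmod2K$. The polynomial
$$
F(q,q)=(q^{i-1}+q)[i]_q-i(q+1)q^{i-1}
$$
vanishes at $-1$ and vanishes twice at $1$. So it is a multiple of $\tau(q^2-1)=\tau(rq-1)-\tau qK\in(\nu)$. This proves (L3).

\medskip\noindent{\sc Case 3a.} Here $u\sim v\sim2$, $4\mid K$, and $L$ consists of the $(2t_1,2t_2,2t_3)$ with $t_1+t_2+t_3$ even. Modulo $4$ we have $\varphi_a(x)\equiv\varphi_b(x)\equiv x$ for even $x$, and $w_i\equiv(2i,0,2i)$. So $L$ is admissible.

By $\lambda_3$ and Lemma \ref{central}, $A^8=D^8=1$. Then $T_Aw_1$ gives $\langle C^2\rangle=\langle D^2\rangle$. As $C^2$ commutes with $A$, the element $D^2$ is central, so $D^4=C^4=1$. Likewise $A^4=1$. Now $w_1$ and $T_Aw_1$ give $(2,0,2),(0,2,2)\in\Lambda$.

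\medskip\noindent{\sc Case 3b.} Here $u\sim2$, $v\sim4$, and $L$ consists of the vectors congruent to some $(2t,2t,8t)$ modulo $L'=(4)\times(4)\times(16)$. For $\lambda\in L$ we have $T_S\lambda,T_A\lambda\in L'$ and $T_D\lambda\equiv\lambda\bmod L'$. Also $w_i\equiv(2i,2i,8i)\bmod L'$. So $L$ is admissible.

The vector $\lambda_3$ has first entry $\sim4$ and last entry in $(32)$. The vector $\lambda_1$ has first entry in $(8)$ and last entry $\sim16$. These two and $w_1$ span $L$.

\medskip\noindent{\sc Case 3c.} Here $3\nmid\delta$, $\sigma\sim3$ and $u-v\sim K\in(9)$. Write $u=3+9h$, $v=3+9h'$ and $t=i\sigma/3$. By Lemma \ref{val}(d), the first and last entries of $w_i$ are congruent to $27t(h+1-t)$ and $-27t(h'+1-t)$ modulo $81$. This gives (L3) in both subcases, and (L1) and (L2) are immediate.

If $K\sim9$, then $\lambda_1$ and $\lambda_2$ are congruent modulo $81$ to unit multiples of $(27,0,0)$ and $(0,0,27)$. Together with $w_1$ they span $L$.

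If $27\mid K$, choose $i$ with $3\nmid t(h+1-t)$. Applying Lemma \ref{central} to $w_i$ shows that $A^{81}$ and $D^{81}$ are central. Then $T_Aw_i$ shows that $C^{27}$ is central, so $A^{81}=D^{81}=1$. Now $T_Aw_i$ gives $C^{27}=1$, and $w_i$ gives $(27,0,-27)\in\Lambda$.
\end{proof}

For odd $p$ the minors can be evaluated once and for all.

\begin{cor}\label{odd} Suppose that $p$ is odd and we are in Case 2. If $p\nmid\sigma$, then
$$
|P|\sim uv\gcd(u,v,K)\gcd(u,v,K,rq-1).
$$
If $p\mid\sigma$, then
$$
|P|\sim uv\sigma^3\gcd\big((u+2\kappa^2)\gcd(\sigma,\kappa),\ \gcd(u,K)\gcd(u,K,\sigma^2)\big).
$$
\end{cor}

\begin{proof} The summands $u/2$, $v/2$ and $vK/2$ may be deleted from (\ref{matrix}). If $p\nmid\sigma$, the whole first row lies in $(\nu)$, so $M=(\nu)\times(\gcd(u,v,K))$.

Let $p\mid\sigma$. Then $u-v\sim u\kappa$ and $\nu\sim\gcd(u,K,\sigma^2)$. Put $J=\gcd(\sigma,\kappa)$, and let $c=1-u/3$, a unit. Up to a factor in $1+(J)$ in each summand, the first three columns are
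$$
(2\sigma,\ \sigma^2\kappa),\quad(2\kappa/c,\ -cu\sigma/2),\quad(2\kappa/c,\ cu\sigma/2+2\sigma\kappa^2/c).
$$
Their minors are unit multiples of $\sigma^2\theta_1$, $\sigma^2\theta_2$, $\sigma\kappa\theta_3$, where $\theta_j\equiv c^2u+2\kappa^2\bmod J\gcd(u,\kappa^2)$. The other minors generate the ideal $(\nu\sigma\gcd(u,K,\kappa^2))$.

We may replace each $\theta_j$ by $\theta=u+2\kappa^2$. Indeed, if $u\not\sim\kappa^2$, then $\theta_j\sim\theta$. If $u\sim\kappa^2$, then $J(\theta_j-\theta)\in(J^2u)+(u^2)\subseteq(\nu u)$. In either case $\nu\kappa^2\in(J\theta)+(\nu u)$. Hence $\Delta\sim\sigma\gcd(J\theta,\nu u,\nu K)$.
\end{proof}

\section{Upper and lower central series of $P$}\label{s5}

In this section $W=G(\alpha,\beta)$. Thus $\sigma=u=\alpha^{-1}-1$, $\tau=v=\beta^{-1}-1$ and $\kappa=(u-v)/u$. Since $G(\alpha,\beta)\cong G(\beta,\alpha)$, the assumption $u\mid v$ costs nothing. Case 3c means that $p=3$ and $\alpha\equiv\beta\equiv7\bmod9$. We write
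$$
U(x,k,y)=\langle A^x,C^k,B^y\rangle,\qquad U(x,k)=U(x,k,x).
$$
In Case 2 we have $u\sim v\sim\nu$ and $X\sim Y\sim u^2/2$, and we define
$$
\zeta=\eta=u/2\quad\text{if }K\in(u^2/2),
$$
$$
\zeta=\gcd(u+2\kappa^2,K/2),\quad\eta=\lcm(\kappa,2\kappa\zeta/u)\quad\text{if }K\notin(u^2/2).
$$
In both situations we put $\rho=\lcm(1,\zeta/u)$.

\begin{theorem}\label{upper} (a) In Case 1, $P$ has class $3$, with $Z_1=\langle A^u,B^{2u}\rangle$ and $Z_2=U(u,1)$.

(b) In Case 2, $|P|\sim u^5\zeta\gcd(\kappa,u/2)/2$, and
$$
Z_1=\langle A^{u\zeta},B^{u\zeta}\rangle,\quad Z_2=U(u\eta,\zeta),\quad Z_3=U(\lcm(\zeta,2\eta),\eta),
$$
$$
Z_4=U(\eta,\rho),\quad Z_5=U(\rho,1).
$$
The class of $P$ is $6$ if $p\mid\rho$, and $5$ otherwise.

(c) In Case 3a, $P$ is generalized quaternion of class $3$, with $Z_1=\langle A^2\rangle$ and $Z_2=\langle C\rangle$. In Case 3b, $P$ has class $4$, with $Z_1=\langle B^8\rangle$, $Z_2=\langle A^2,B^4\rangle$ and $Z_3=U(2,1)$.

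(d) In Case 3c with $27\mid K$, $P$ has class $7$, and $Z_1,\dots,Z_6$ are
$$
U(27,27),\ U(27,9),\ U(9,9),\ U(9,3),\ U(3,3),\ U(3,1).
$$
In Case 3c with $K\sim9$, $P$ has class $5$, and $Z_1,\dots,Z_4$ are the last four groups in this list.
\end{theorem}

\begin{proof} Let $L_i$ be the set of all triples of elements of $Z_i$, so that $L_0=\Lambda$. Then $(x,k,y)\in L_{i+1}$ if and only if both vectors (\ref{comm}) lie in $L_i$. Write $\langle x,k\rangle$ for the lattice $(x)\times(k)\times(x)$. In Cases 2 and 3c, Lemma \ref{val}(a) gives the rule
\begin{equation}\label{rule}
L_i=\langle x,k\rangle,\quad x\mid uk/2\quad\Longrightarrow\quad L_{i+1}=\langle k,\lcm(1,x/u)\rangle.
\end{equation}

(a) The second vector in (\ref{comm}) lies in $\Lambda$ exactly when $x,k\in(u)$. Given this, the first does so exactly when $y\in(2u)$. So $L_1=(u)\times(u)\times(2u)$, and $C^u\in\langle A^u\rangle$. As $v\in(2u)$, the next step gives $L_2=\langle u,1\rangle$, and then $L_3=\Z_p^3$.

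(c) In Case 3a, $P$ has order $16$ and satisfies the presentation in the proof of \cite[Proposition 8.2]{MS}. That result identifies the group and gives both central series. In Case 3b, (\ref{comm}) shows that $L_1$ is defined by $x\in(2)$, $x\equiv k\bmod4$ and $y\in(8)$. It then gives $L_2=(2)\times(2)\times(4)$ and $L_3=\langle2,1\rangle$. Use $A^2C^2=B^8$.

(d) If $27\mid K$, then (\ref{comm}) gives $L_1=\langle27,27\rangle$. If $K\sim9$, then $L_0=\langle27,9\rangle$. Apply (\ref{rule}).

(b) If $y\in(u)$, then $(b^{-k}-1)\varphi_b(y)\in(uY)$. So the factors $b^{-k}$ and $a^{-k}$ in (\ref{comm}) play no role in finding $L_1$.

Suppose first that $K\in(X)$. Then $\Lambda\subseteq\langle X,X\rangle$, and $M$ is spanned by $(u/2,X)$ and $(u,0)$. Hence $|P|\sim u^7/8$ and $o(A)\sim uX$, and by symmetry $o(D)\sim uX$. The vectors $w_A$ and $w_D$ show that $(0,y,\varphi_b(y))$ and $(\varphi_a(x),x,0)$ lie in $\Lambda$ for $x,y\in(X)$. Therefore $L_1=\langle X,X\rangle$, and $C^X\in\langle D^X\rangle$.

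By (\ref{rule}), $L_2=\langle X,u/2\rangle$. Next, $L_3=\langle u,u/2\rangle$. This follows from (\ref{rule}) if $p$ is odd, and from $\varphi_a(y)\sim\varphi_b(y)\sim uy/2$ for even $y$ if $p=2$. Then (\ref{rule}) gives $L_4=\langle u/2,1\rangle$ and $L_5=\Z_p^3$.

Suppose now that $K\notin(X)$. Put
$$
h=u/(2\kappa),\quad\kappa'=K/v=\kappa/(1-\kappa),\quad f=1-\kappa',\quad\theta=u+2\kappa^2,
$$
so that $h,\kappa\in(p)$ and $f$ is a unit. The middle entries of $\Lambda$ form the ideal $(K)$. Let $\Lambda_0=\{(x,y)\,|\,(x,0,y)^*\in\Lambda\}$. Modulo $u$ we have
$$
X/K\equiv Y/K\equiv h,\quad uK/X\equiv2\kappa,\quad vK/(2Y)\equiv\kappa',\quad\kappa'h\equiv u/2.
$$
Subtracting multiples of $w$ from $w_A$ and $w_D$, we find that $\Lambda_0$ is spanned by $u\Z_p^2$, $(2\kappa+h,u/2-h)$ and $(u/2-h,2\kappa'+h)$. The change of coordinates $(x,y)\mapsto(fx+y,y)$ turns $\Lambda_0$ into the span $\Lambda_0'$ of
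$$
u\Z_p^2,\qquad(2\kappa f,\ u/2-h),\qquad(2\kappa',\ 2\kappa'+h).
$$
The first entries of $\Lambda_0'$ form the ideal $(2\kappa)$. Since $\kappa f=(1-2\kappa)\kappa'$, the $y$ with $(0,y)\in\Lambda_0'$ form the ideal generated by
$$
2\kappa+2h-2\kappa\kappa'+u/2,\qquad h^2,\qquad u.
$$
This ideal is $(\zeta/\kappa)$, where $\zeta/\kappa\sim\gcd(2\kappa+2h,u/2)$. Indeed, $u/2=\kappa h$. If $h\not\sim\kappa$, both ideals are generated by $2\gcd(\kappa,h)$. If $h\sim\kappa$, then $h^2\sim u/2$ and $2\kappa\kappa'\in(u)$. It follows that $\Lambda_0$ has index $\sim2\zeta$, and $|P|\sim2\zeta XYK\sim u^5\kappa\zeta/2$.

Let $g=A^xC^kD^y$. If $g$ commutes with $A$, then $y=Ky'$ for some $y'\in\Z_p$. For such $y$, Lemma \ref{val}(a) gives $\varphi_b(y)\equiv-vy/2\bmod uY$. Subtracting $y'w$ from the first vector in (\ref{comm}), we see that $g$ commutes with $A$ exactly when
$$
\big(f(a^k-1)/X,\ fy'\big)\in\Lambda_0'.
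$$
This forces $k\in(K)$. When $k=0$ it is equivalent to $y\in(u\zeta)$. Interchanging $u$ and $v$ does not alter $\zeta$, because $(1-\kappa)^2(v+2\kappa'^2)\equiv\theta\bmod K$. So $A^x$ commutes with $D$ exactly when $x\in(u\zeta)$. As $C^{Kk'}=A^{-Xk'}D^{Yk'}$, we conclude that $Z_1$ is as stated and that
\begin{equation}\label{L1}
L_1=\{(x,Kk',y)\,|\,k'\in\Z_p,\ x-Xk'\in(u\zeta),\ y+Yk'\in(u\zeta)\}.
\end{equation}

For $y=Ky'$ we have $b^{-k}\varphi_b(y)+Yy'\sim Yy'$. So the first vector in (\ref{comm}) lies in $L_1$ exactly when $y\in(K)\cap(2\kappa\zeta)=(u\eta)$ and $k\in(\zeta)$. By symmetry, $L_2=\langle u\eta,\zeta\rangle$.

Since $2p\kappa\mid u$, we have $2\eta\mid\zeta$. Also $\zeta\mid K/2\mid u\eta/2$. Finally, $\eta\mid u/2$. This follows from $\zeta\mid u$ if $u\not\sim2\kappa^2$, and from $\zeta\mid K/2$ if $u\sim2\kappa^2$. So (\ref{rule}) applies at every further step. It gives $L_3=\langle\zeta,\eta\rangle$, $L_4=\langle\eta,\rho\rangle$, $L_5=\langle\rho,1\rangle$ and $L_6=\Z_p^3$. As $p\mid\eta$, the class is as stated.
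\end{proof}

\begin{theorem}\label{lower} In all cases $\gamma_2=U(u,1,v)$ and $\gamma_3=U(u,u,v)$. In Cases 1 and 3a, $\gamma_4=1$. In Case 3b, $\gamma_4=\langle B^8\rangle$ and $\gamma_5=1$. In Cases 2 and 3c,
$$
\gamma_4=\langle A^{u^2},B^{u^2},A^{u^2/2}C^u,C^uB^{-u^2/2}\rangle,\quad\gamma_5=U(u^2,u^2/2),\quad\gamma_6=U(u^3/2,u^2).
$$
In Case 2, $\gamma_6=\langle C^{u^2}\rangle$ and $\gamma_7=1$. In Case 3c, $\gamma_7=\langle A^{27}\rangle$ and $\gamma_8=1$.
\end{theorem}

\begin{proof} By (\ref{move}), $U(x,k,y)$ is normal whenever $k\mid x\mid uk$ and $k\mid y\mid vk$. The group $\gamma_{i+1}$ is the normal closure of the commutators (\ref{comm}) of any set of normal generators of $\gamma_i$. Thus $\gamma_2$ is the normal closure of $C$, and $\gamma_3$ is that of $A^u$ and $D^v$. These are the stated groups.

In Cases 2 and 3c, the commutators of $C^u$ generate $\langle A^{u^2},D^{u^2}\rangle$. By Lemma \ref{val}(b), those of $A^u$ and $D^u$ add $A^{u^2/2}C^u$ and $C^uD^{u^2/2}$. So $\gamma_4$ is the normal closure of the four stated elements.

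The commutators of these four lie in the normal subgroup $U(u^2,u^2/2)$. They yield $A^{u^2}$ and $D^{u^2}$, and then $C^{u^2/2}$, because $\varphi_a(u^2/2)\in(u^2)$. This gives $\gamma_5$. As $(A^{u^2/2}C^u)^{u/2}\in\langle A^{u^2}\rangle C^{u^2/2}$, the subgroup generated by the four elements contains $\gamma_5$, so it is already normal.

The commutators of $C^{u^2/2}$ yield $A^{u^3/2}$ and $D^{u^3/2}$, and those of $A^{u^2}$ and $D^{u^2}$ add $C^{u^2}$. This gives $\gamma_6$. In Case 2, $A^{u^3/2}=D^{u^3/2}=1$.

The other claims follow from Theorem \ref{upper}. In Case 3b, and in Case 3c with $27\mid K$, the centre has prime order and so equals the last nontrivial $\gamma_i$. In Case 3c with $K\sim9$, we have $A^{27}=1$.
\end{proof}

For a general Wamsley group, $P$ is an image of the Sylow subgroup of a Macdonald group. So Theorem \ref{lower} supplies generators for its lower central series as well.

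\section{Exponent of $P$}\label{s6}

\begin{prop}\label{expgen} For any Wamsley group, the exponent of $P$ divides $\lcm(o(A),o(B),2o(C))$, and $o(C)$ divides $o(A)$. In particular, if $p$ is odd, the exponent is $\max(o(A),o(B))$.
\end{prop}

\begin{proof} By (\ref{move}), $A^t=1$ implies $C^t=1$. For a power $t>1$ of $p$, let $V_t=\langle A^t,C^{t/2},D^t\rangle$. This subgroup is normal by (\ref{move}). The quotient $P/V_p$ has exponent dividing $p$. Indeed, it is generated by elements of order dividing $p$, it has class at most $2$, and it is abelian if $p=2$.

Work modulo $V_{pt}$. The three generators of $V_t$ have order dividing $p$, and $C$ commutes with $A^t$ and $D^t$. The element $D$ normalizes $\langle A^t,C^t\rangle$, which is elementary abelian of order at most $p^2$. So $D^p$ centralizes this subgroup, and $V_t/V_{pt}$ is elementary abelian. By induction, $g^t\in V_t$ for all $g\in P$.
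\end{proof}

\begin{theorem}\label{exp} Let $W=G(\alpha,\beta)$. The exponent of $P$ is $\sim uv$ in Case 1 and $\sim u^2\eta$ in Case 2. It is $8$ in Case 3a and $16$ in Case 3b. In Case 3c it is $27$ if $K\sim9$ and $81$ if $27\mid K$. Except in Case 3a, it equals $\max(o(A),o(B))$.
\end{theorem}

\begin{proof} In Case 3a, $P$ is generalized quaternion of order $16$. In Cases 1, 3b and 3c we read off $o(A),o(B),o(C)$ from Theorem \ref{order}. They are, respectively, $u^2,uv,2u$ up to units; $4,16,4$; and $27,27,9$ or $81,81,27$. Proposition \ref{expgen} applies, since $4\mid v$ in Case 1.

In Case 2, the description of $L_1$ (see (\ref{L1}) when $K\notin(X)$) shows that $C^k$ is central exactly when $k\in(u\eta)$. But $C^k$ is central exactly when $A^{uk}=D^{uk}=1$. Hence $t=\max(o(A),o(B))\sim u^2\eta$. If $p=2$, then $A^{t/2}$ is central, as $\zeta\mid u\eta/2$. So $A^{\varphi_a(t/2)}C^{t/2}=1$, where $\varphi_a(t/2)\in(t)$. Thus $C^{t/2}=1$, and Proposition \ref{expgen} applies again.
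\end{proof}

\section{Order of $W$, and order, class and exponent of $G(\alpha,\beta)$}\label{s7}

\begin{theorem}\label{final} (a) The order of $W_\pm(\alpha,\beta,\delta)$ is $|\delta|\prod_p|P|$, where $p$ runs over the prime factors of $(\alpha^{|\delta|}-1)(\beta^{|\delta|}-1)$ and $|P|$ is given by Proposition \ref{cyclic} and Theorem \ref{order}.

(b) The group $G(\alpha,\beta)$ is the direct product of the groups $P$. If $p$ divides only one of $\alpha-1$ and $\beta-1$, then $P$ is cyclic, of order $\sim(\alpha-1)(\beta-1)$. If $p$ divides both, the central series of $P$ are given by Theorems \ref{upper} and \ref{lower}. Its order, class and exponent are as follows, the first and last up to $p$-adic units.
$$
\begin{array}{l|c|c|c}
&\text{order}&\text{class}&\text{exponent}\\ \hline
\text{Case 1}&u^4v&3&uv\\
\text{Case 2, }K\in(u^2/2)&u^7/8&5&u^3/2\\
\text{Case 2, }K\notin(u^2/2),\ \zeta\mid u&u^5\kappa\zeta/2&5&u^2\eta\\
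\text{Case 2, }K\notin(u^2/2),\ \zeta\nmid u&u^5\kappa\zeta/2&6&u^2\eta\\
\text{Case 3a}&2^4&3&8\\
\text{Case 3b}&2^7&4&16\\
\text{Case 3c, }K\sim9&3^8&5&27\\
\text{Case 3c, }27\mid K&3^{10}&7&81
\end{array}
$$
\end{theorem}

\begin{proof} The subgroup $N$ is nilpotent of index $|\delta|$. Combine Proposition \ref{cyclic} with Theorems \ref{order}, \ref{upper}, \ref{lower} and \ref{exp}.
\end{proof}

For $\alpha=\beta$, part (b) is \cite[Theorem 10.1]{MS}. The first two columns of the table agree with \cite{Sz}, where the invariant that corresponds to $u+2\kappa^2$ was discovered. For $K=0$, Corollary \ref{odd} agrees with \cite[Section 4]{PS}.

\section{Appendix}

\begin{theorem}\label{model} Let $L$ be admissible. There is a finite group, generated by elements $A,D,S$ satisfying (\ref{rel}), in which $\langle A,D\rangle$ is a $p$-group of order $[\Z_p^3:L]$ and $A^xC^kD^y=1$ holds exactly when $(x,k,y)\in L$.
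\end{theorem}

\begin{proof} Let $E=(\Z\oplus\Z_p)/\langle(\delta,-1)\rangle$, written multiplicatively, with $S^iC^k$ denoting the class of $(i,k)$. Thus $S^\delta=C$, and the elements $C^k$ form a copy of $\Z_p$ of index $|\delta|$. Define characters of $E$ by $\chi(S^iC^k)=r^ia^k$ and $\psi(S^iC^k)=q^ib^k$.

For $e\in E$ and $\lambda=(x_0,k_0,y_0)$, put $e(\lambda)=(\chi(e)x_0,k_0,y_0/\psi(e))$. Each pair $(\chi(e),\psi(e))$ is a limit of pairs $(r^i,q^i)$ with $i\geq0$, and $L$ is closed. Since $S(\lambda)=\lambda+T_S\lambda$, it follows that $e(L)\subseteq L$. Likewise, $L$ contains the vector $w(e)$ obtained by taking $R=\chi(e)$ and $Q=\psi(e)$ in the definition of $w_i$.

Let $\Omega=\Z_p\times E\times\Z_p$. For $\omega=(x,e,y)\in\Omega$ and $\lambda=(x_0,k_0,y_0)\in L$, put
$$
\lambda*\omega=(x+x_0,\ eC^{k_0},\ y+\psi(e)y_0).
$$
For $\lambda'=(x_0',k_0',y_0')\in L$ we have
$$
\lambda'*(\lambda*\omega)=\big(\lambda+\lambda'+(0,0,(b^{k_0}-1)y_0')\big)*\omega.
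$$
By (L2), the sets $L*\omega$ are therefore the classes of an equivalence relation. To choose a class, first choose $e$ modulo the $C^{k_0}$, and then choose $(x,0,y/\psi(e))$ modulo $L$. So there are $|\delta|[\Z_p^3:L]$ classes. Let $\overline\Omega$ be the set of classes.

Define right and left operators on $\Omega$, for $f\in E$, by
\begin{align*}
\omega A&=(x+\chi(e),\ eC^y,\ [y]_b),& A\omega&=(x+1,\ e,\ y),\\
\omega f&=(x,\ ef,\ \psi(f)y),& f\omega&=(\chi(f)x,\ fe,\ y),\\
\omega D&=(x,\ e,\ y+1),& D\omega&=([x]_a,\ C^xe,\ y+\psi(e)).
\end{align*}
The operators $\omega\mapsto\omega f$, $\omega\mapsto\omega D$ and $\omega\mapsto A\omega$ commute with $\omega\mapsto\lambda*\omega$. For the other three, put $\mu=e^{-1}(\lambda)$. Substitution, using $[x+y]_a=[x]_a+a^x[y]_a$ and its analogue for $b$, gives
\begin{align*}
f(\lambda*\omega)&=f(\lambda)*(f\omega),\\
D(\lambda*\omega)&=C^x(\lambda+T_D\lambda)*(D\omega),\\
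(\lambda*\omega)A&=e(\mu+T_A\mu)*(\omega A).
\end{align*}
By (L1), all the operators descend to $\overline\Omega$.

Each left operator commutes with each right operator on $\Omega$, with the possible exception of left $D$ and right $A$. For this pair, with $R=\chi(e)$ and $Q=\psi(e)$,
\begin{align*}
(D\omega)A&=([x]_a+a^xR,\ C^{x+y+Q}e,\ [y]_b+b^y[Q]_b),\\
D(\omega A)&=([x]_a+a^x[R]_a,\ C^{x+y+R}e,\ [y]_b+b^yQ).
\end{align*}
Hence $D(\omega A)=C^x(w(e))*((D\omega)A)$. So all left operators commute with all right operators on $\overline\Omega$.

Let $\omega_0$ be the class of $(0,1,0)$. For integers $x,y\geq0$, the class of $(x,e,y)$ equals both $\omega_0A^xeD^y$ and $A^xeD^y\omega_0$, and every class arises in this way. Let $H$ be the monoid of maps of $\overline\Omega$ generated by the right operators. Two members of $H$ that agree at $\omega_0$ agree everywhere, as they commute with the left operators. So $h\mapsto\omega_0h$ is a bijection from $H$ to $\overline\Omega$.

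For a large power $n$ of $p$, the maps $A^n$, $C^n$ and $D^n$ fix $\omega_0$ and are therefore trivial. Thus $H$ is a finite group, and $\omega_0A^xC^kD^y$ is the class of $(x,C^k,y)$ for all $x,k,y\in\Z_p$. The relations (\ref{rel}) hold in $H$. Indeed, $C=S^\delta$ holds in $E$, and the two sides of each other relation send $\omega_0$ to the class of $(r,S,0)$, $(0,S,q)$ and $(1,C,1)$, respectively.

By (\ref{move}), $\langle A,D\rangle$ consists of the elements $A^xC^kD^y$. These correspond to the $[\Z_p^3:L]$ classes of the points $(x,C^k,y)$. Such a class is $\omega_0$ exactly when $(x,k,y)\in L$.
\end{proof}

\end{document}
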